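# A direct Galerkin proof of existence for the three-dimensional Navier–Stokes–Biot system with a moving permeable plate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandt, Čanić and Muha proved that a regularized three-dimensional Navier–Stokes–Biot system, coupled across a moving reticular plate, has finite-energy weak solutions. We give a short proof that uses only textbook tools. The fluid velocity is approximated by divergence-free polynomials restricted to the unknown domain. This gives one ordinary differential equation for the whole system, with an exact energy identity, and a single limit yields the solution. The proof covers the elastic and viscoelastic cases and needs only $L^2$ initial velocities.

## 1. Introduction

### Previous results

Kuan, Čanić and Muha [2] introduced the regularized model and proved existence in two dimensions. The three-dimensional theorem is due to Brandt, Čanić and Muha [1, Theorem 4.8]. We know of no other proof of it.

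The proof in [1] occupies Sections 5–8 and an appendix. It uses operator splitting in time, an arbitrary Lagrangian–Eulerian (ALE) map, the compactness theorems of Dreher–Jüngel [3] and Muha–Čanić [4], and Lengeler's Korn inequality with loss of integrability [5]. Galerkin constructions are known for impermeable plates and shells [6, 7, 8]. They regularize and decouple the geometry and then apply a fixed point theorem.

### What is new

We prove the theorem of [1] without using any of these results.

| Step | Proof in [1] | This paper |
|---|---|---|
| Approximation | Time discretization, two subproblems, ALE map | One ODE on a fixed linear space |
| Compactness of the fluid velocity | Moving-domain Aubin–Lions theorem, with six hypotheses to check | Helly's and Rellich's theorems |
| Structure velocities and pore pressure | Two further compactness arguments | Weak convergence suffices |
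| Fluid test functions in the limit | Depend on the approximation | Fixed polynomials |
| Bound on the fluid gradient | $L^q$, $q<2$ | $L^2$ |

The main point is that a permeable plate imposes no constraint linking fluid and structure test functions. This was noted in [1, 2] and used there to pass to the limit. We use it to choose a Galerkin space that does not depend on the unknown domain.

Sections 4–6 contain the construction and the limit. Section 3 proves two facts needed for the theorem at its stated strength. The first is a uniform Korn inequality with exponent $2$. The solution space of [1] requires an $H^1$ fluid velocity, whereas the estimates there reach only exponents below $2$. The second is the density of smooth solenoidal test fields, which [1] asserts without proof.

### Sources of ideas

Deducing compactness from the convergence of Galerkin moments goes back to Hopf [9]. Restricting a fixed basis to a moving domain is familiar from unfitted finite elements [10]. Deforming solenoidal fields before smoothing them follows [6].

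Lemma 1 combines the method of Kondratiev and Oleinik [11] with a regularized distance in the style of Lieberman [12]. Its conclusion is to be expected from general theory: $H^2(\mathbb R^2)$ embeds in the Zygmund class, Zygmund domains are non-tangentially accessible [13], and Korn's inequality holds on such domains [14]. We give a direct proof with uniform constants.

## 2. The theorem

Fix $L,R>0$, $0<\delta<\min(L,R)$, and constants
$$\rho_b,\rho_p,\mu_e,\lambda_e,\alpha,\nu,c_0,\kappa>0,\qquad \mu_v,\lambda_v,\beta\ge0 .$$
Terms with a zero coefficient are omitted. Points are written $y=(x,z)\in\mathbb R^2\times\mathbb R$. We write $Du$ for the symmetric gradient, $\|\cdot\|_q$ for spatial $L^q$ norms, and $L^qY$ for $L^q(0,T;Y)$.

### 2.1 Geometry and spaces

Let $\Gamma=(0,L)^2$ and $B=\Gamma\times(0,R)$, and identify $\Gamma$ with the bottom face of $B$. Set
$$V_p=\{r\in H^1(B): r=0\text{ on }\partial B\setminus\Gamma\},\qquad
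W=\{(\eta,\omega)\in V_p^3\times H_0^2(\Gamma):\eta|_\Gamma=\omega e_3\}.$$
The Biot displacement $\eta$ determines the plate displacement $\omega$, so we often write $\eta\in W$.

The regularization of [1] is defined as follows. Put $\eta(x,z)=2\omega(x)e_3-\eta(x,-z)$ for $-R<z<0$. Reflect oddly across $z=R$, and then across the lateral faces. Convolve with a fixed smooth radial kernel of integral one, supported in the ball of radius $\delta$. Call the result $\eta^\delta$. The map $\eta\mapsto\eta^\delta$ is linear, and
$$\|\eta^\delta\|_{C^1(\overline B)}\le C_\delta(\|\eta\|_2+\|\omega\|_2).\tag{1}$$
By oddness, $\eta^\delta$ vanishes on $\partial B\setminus\Gamma$ and is vertical on $\Gamma$. Put
$$F=I+\nabla\eta^\delta,\qquad J=\det F,\qquad N=(-\nabla\omega,1),\qquad
\tau_i=\frac{e_i+\partial_i\omega\,e_3}{\sqrt{1+|\partial_i\omega|^2}}\quad(i=1,2).$$
We call $\eta\in W$ **admissible** if $\|\omega\|_\infty<R$ and $J>0$ on $\overline B$.

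For admissible $\eta$, extend $\omega$ by zero to an element of $H^2(\mathbb R^2)$, and set
$$S_\omega=\{y\in\mathbb R^3:z<\omega(x)\},\qquad \Omega_\omega=\{y:x\in\Gamma,\ -R<z<\omega(x)\},$$
$$V_\omega=\{u\in H^1(S_\omega)^3:\operatorname{div}u=0,\ u=0\text{ on }S_\omega\setminus\Omega_\omega\}.$$
Thus $V_\omega$ consists of the solenoidal $H^1(\Omega_\omega)$ fields that vanish on the bottom and side walls.

Derivatives of $u$ are computed in $S_\omega$. **We then extend $u$ and each derivative by zero to $\mathbb R^3$.** The trace $\gamma u(x)=u(x,\omega(x))$ is the limit from below, which exists on almost every vertical line.

### 2.2 Weak solutions

The unknown $U=(u,\xi,\zeta,p)$ consists of the fluid, Biot and plate velocities and the pore pressure. For $\Theta=(v,\psi,\varphi,r)$, define the mass, elastic, dissipative, convective and pressure forms:
$$
\begin{aligned}
\mathcal M_\eta(U,\Theta)&=\int_{\Omega_\omega}u\cdot v+\int_B(\rho_b\,\xi\cdot\psi+c_0\,pr)+\rho_p\int_\Gamma\zeta\varphi,\\
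\mathcal A(\eta,\psi)&=\int_B(2\mu_eD\eta:D\psi+\lambda_e\operatorname{div}\eta\operatorname{div}\psi)+\int_\Gamma\Delta\omega\,\Delta\varphi,\\
\mathcal D_\eta(U,\Theta)&=2\nu\int_{\Omega_\omega}Du:Dv+\int_B(2\mu_vD\xi:D\psi+\lambda_v\operatorname{div}\xi\operatorname{div}\psi)\\
&\quad+\kappa\int_BJ\,F^{-\top}\nabla p\cdot F^{-\top}\nabla r\\
&\quad+\beta\sum_{i=1}^2\int_\Gamma|N|\,[(\zeta e_3-\gamma u)\cdot\tau_i]\,[(\varphi e_3-\gamma v)\cdot\tau_i],\\
\mathcal K_\eta(U;\Theta)&=\frac12\int_{\Omega_\omega}\big[(u\cdot\nabla)u\cdot v-(u\cdot\nabla)v\cdot u\big]\\
&\quad+\frac12\int_\Gamma\big[(\gamma u\cdot N-2\zeta)\,\gamma u\cdot\gamma v+|\gamma u|^2(\varphi-\gamma v\cdot N)\big],\\
\mathcal C_\eta(p;\Theta)&=\int_\Gamma p\,(\gamma v\cdot N-\varphi)+\alpha\int_B\psi\cdot(\operatorname{cof}F)\nabla p+\alpha\int_\Gamma p\varphi .
\end{aligned}
$$
Here $\operatorname{cof}F=JF^{-\top}$. Set
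$$\mathcal F_\eta(U;\Theta)=\mathcal A(\eta,\psi)+\mathcal D_\eta(U,\Theta)+\mathcal K_\eta(U;\Theta)+\mathcal C_\eta(p;\Theta)-\mathcal C_\eta(r;U),$$
$$E(\eta,U)=\tfrac12\mathcal M_\eta(U,U)+\tfrac12\mathcal A(\eta,\eta).$$

Given $\omega(t)$, let $Q=\{(t,y):0<t<T,\ y\in\Omega_{\omega(t)}\}$. A **fluid test function** is a field $v\in H^1(Q)^3$ that vanishes near $t=T$, with $v(t)\in V_{\omega(t)}$ for a.e. $t$ and $\nabla v\in L^\infty L^2$.

For the interfaces considered below, such a field belongs to $C([0,T];L^2(\mathbb R^3))$. Indeed, continuity holds locally away from the interface, and Lemma 1 bounds $v$ in $L^\infty L^6$.

**Definition.** A weak solution with data $(\eta_0,U_0)$ is a pair $(\eta,U)$ with the following properties.

1. $\eta\in L^\infty W$, each $\eta(t)$ is admissible, and $(\eta,\omega)(0)=(\eta_0,\omega_0)$. The velocities $\xi=\partial_t\eta$ and $\zeta=\partial_t\omega$ belong to $L^\infty L^2$.
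2. $\xi\in L^2H^1$ if $\mu_v>0$, and $\operatorname{div}\xi\in L^2L^2$ if $\lambda_v>0$.
3. $p\in L^\infty L^2\cap L^2V_p$, $u\in L^\infty L^2$, $\nabla u\in L^2L^2$, and $u(t)\in V_{\omega(t)}$ for a.e. $t$.
4. For every fluid test function $v$ and every $(\psi,\varphi,r)\in C_c^1([0,T);W\times V_p)$,
$$\int_0^T\big[-\mathcal M_\eta(U,\partial_t\Theta)+\mathcal F_\eta(U;\Theta)\big]\,dt=\mathcal M_{\eta_0}(U_0,\Theta(0)).\tag{2}$$

**Theorem.** *Let $\eta_0\in W$ be admissible, and let*
$$U_0\in L^2(\Omega_{\omega_0})^3\times L^2(B)^3\times L^2(\Gamma)\times L^2(B).$$
*Then there are $T>0$ and a weak solution on $[0,T]$ such that, for a.e. $t$,*
$$E(\eta(t),U(t))+\int_0^t\mathcal D_\eta(U,U)\,ds\le E_0:=E(\eta_0,U_0).\tag{3}$$

### 2.3 Agreement with the theorem of [1]

Some integrals in [1, Definition 4.3] are written on the image of $\Phi=\mathrm{id}+\eta^\delta$. We first check that $\Phi$ is injective on $B$ whenever $\eta$ is admissible.

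On $\partial B$, the map $\Phi$ agrees with
$$\Phi_0(x,z)=\big(x,\ z+(1-z/R)\,\eta_3^\delta(x,0)\big),$$
which is affine on vertical lines. A point outside $\Phi(\partial B)$ has at most one $\Phi_0$-preimage, and that preimage is regular. The Brouwer degree at such a point is therefore at most $1$. Since $J>0$, this degree counts the $\Phi$-preimages. If $\Phi$ were not injective, a nonempty open set of points would have two preimages. This is impossible because $\Phi(\partial B)$ is a null set.

Now change variables by $\Phi$. On the plate use $n\,dS=N\,dx$, and on the regularized interface use $e_3\cdot n^\delta\,dS=dx$. We have $\operatorname{div}\operatorname{cof}F=0$ in $B$ and $(\operatorname{cof}F)_{33}=1$ on $\Gamma$, so
$$-\int_Bp\operatorname{cof}F:\nabla\psi=\int_B\psi\cdot(\operatorname{cof}F)\nabla p+\int_\Gamma p\varphi .$$
These substitutions turn the identity of [1, Definition 4.3] into (2), and the energy estimate of [1, Theorem 4.8] into (3).

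Three points of interpretation should be stated.

- As in the proof in [1], $\eta_0$ satisfies the boundary conditions, and its regularized Jacobian is positive up to the boundary.
- The fluid test space in [1] is written $C_c^1([0,T);V_f(t))$. Our class contains it, since we require only $\partial_tv\in L^2(Q)$.
- The solution space printed in [1] includes $\partial_t\eta\in L^2H^1$ without distinguishing cases. This is meant for the viscoelastic case; see [1, §7.3]. The appendix explains why it cannot be required in the purely elastic case.

## 3. Two facts about the fluid domain

**Lemma 1.** *Let $\omega\in H^2(\mathbb R^2)$ with $\|\Delta\omega\|_2\le M$. Every $u\in H^1(S_\omega)^3$ satisfies*
$$\|\nabla u\|_2\le C\|Du\|_2,\qquad \|u\|_6+\|\gamma u\|_4\le C\|\nabla u\|_2,$$
*where $C$ depends only on $M$.*

*Proof.* Let $A=\operatorname{diag}(1,1,\lambda)$. The field $Au(Ay)$ is defined on $S_{\omega/\lambda}$. Its gradient is $A(\nabla u)A$ and its symmetric gradient is $A(Du)A$. We may therefore assume $\|\Delta\omega\|_2\le\varepsilon$, where $\varepsilon$ is a small absolute constant. Write $S=S_\omega$.

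*Step 1: a vector field.* For $s>0$ let $g(x,s)=(e^{s^2\Delta}\omega)(x)$. The function $s^{-1}\partial_sg$ and all second derivatives of $g$ in $(x,s)$ arise from $\omega$ through Fourier multipliers bounded by $C|k|^2e^{-s^2|k|^2/2}$. In two dimensions $\|e^{-s^2|k|^2/2}\|_2=C/s$, so Cauchy–Schwarz gives
$$|\partial_sg|+s|\nabla^2_{x,s}g|\le C\varepsilon .$$
Hence $s\mapsto g(x,s)-s$ decreases from $\omega(x)$ to $-\infty$, with slope in $[-\frac32,-\frac12]$. The equation
$$z=g(x,\varrho)-\varrho$$
thus defines a smooth function $\varrho$ on $S$, with $0<\varrho\le2(\omega-z)$ and $|\nabla\varrho|\ge|\partial_z\varrho|\ge\frac23$.

The map $\Psi(y)=(x,\varrho(y))$ satisfies $|\nabla\Psi|\le C|\nabla\varrho|$. Differentiating the equation twice gives
$$(1-\partial_sg)\nabla^2\varrho=\nabla\Psi^\top(\nabla^2_{x,s}g)\nabla\Psi,\qquad\text{so}\qquad \varrho|\nabla^2\varrho|\le C\varepsilon|\nabla\varrho|^2 .$$
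Put $X=\varrho\nabla\varrho/|\nabla\varrho|^2$ and $d=|X|$. Then $\nabla X=\nabla\varrho\otimes\nabla\varrho/|\nabla\varrho|^2+O(\varepsilon)$. For small $\varepsilon$,
$$\operatorname{div}X\ge\tfrac12,\qquad|\nabla d|\le2,\qquad0<d\le3(\omega-z).$$

*Step 2: two weighted inequalities.* For integers $j>\|\omega\|_\infty$ let
$$\chi_j=\min\{1,\ (jd-1)_+,\ (2-|y|/j)_+\}.$$
These Lipschitz functions have compact support in $S$ and satisfy $d|\nabla\chi_j|\le9$. On any compact subset of $S$ they equal $1$ for large $j$.

Let $q\in\{2,6\}$ and $f\in C^1(S)\cap L^q(S)$. Integration by parts gives
$$\frac12\int\chi_j|f|^q\le\int\chi_j|f|^q\operatorname{div}X\le q\int|f|^{q-1}d|\nabla f|+\int|f|^qd|\nabla\chi_j|.$$
The last term tends to zero by dominated convergence. Hölder's inequality yields
$$\|f\|_q\le2q\|d\nabla f\|_q.\tag{4}$$

Next let $f\in L^2(S)$ be harmonic, and put $\theta=\chi_jd$. Testing $\Delta f=0$ with $\theta^2f$ gives $\|\nabla(\theta f)\|_2=\|f\nabla\theta\|_2\le C\|f\|_2$. Apply Sobolev's inequality on $\mathbb R^3$ to $\theta f$ and let $j\to\infty$. We obtain
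$$\|d\nabla f\|_2+\|d\,f\|_6\le C\|f\|_2.\tag{5}$$

*Step 3: harmonic decomposition.* Let $\dot H_0^1(S)\subset L^6(S)$ be the completion of $C_c^\infty(S)$ in the norm $\|\nabla\cdot\|_2$. By the Riesz theorem there is $w\in\dot H^1_0(S)^3$ with
$$\int\nabla w:\nabla\phi=\int\nabla u:\nabla\phi=\int\big(2Du-(\operatorname{tr}Du)I\big):\nabla\phi\qquad\text{for all }\phi\in C_c^\infty(S)^3.$$
Thus $\|w\|_6+\|\nabla w\|_2\le C\|Du\|_2$, and $h=u-w$ is harmonic. Recall the identity
$$\partial_j\partial_kh_i=\partial_k(Dh)_{ij}+\partial_j(Dh)_{ik}-\partial_i(Dh)_{jk}.$$
Applying (4) to the entries of $\nabla h$ and (5) to those of $Dh$, we find
$$\|\nabla h\|_2\le C\|d\nabla^2h\|_2\le C\|d\nabla Dh\|_2\le C\|Dh\|_2\le C\|Du\|_2 .$$
This proves Korn's inequality.

If $u$ is bounded, then $h\in L^6$, and (4) and (5) give $\|h\|_6\le C\|d\nabla h\|_6\le C\|\nabla h\|_2$. Hence $\|u\|_6\le C\|\nabla u\|_2$. Truncating the components extends this to all $u$. Finally, integration along vertical lines gives
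$$\|\gamma u\|_4^4\le4\int_S|u|^3|\partial_zu|\le4\|u\|_6^3\|\nabla u\|_2.\qquad\square$$

Let $\mathcal P$ be the space of divergence-free polynomial vector fields that vanish on the five planes $x_i=0$, $x_i=L$ $(i=1,2)$ and $z=-R$. Restriction to $\Omega_\omega$ embeds $\mathcal P$ injectively in every $V_\omega$.

**Lemma 2.** *The space $\mathcal P$ is dense in every $V_\omega$.*

*Moreover, let $\omega\in C([0,T]\times\overline\Gamma)\cap L^\infty H_0^2$ satisfy $|\omega|<R$, and let $v$ be a fluid test function. There are fields $v_k$, polynomial in $(t,y)$, with $v_k(t)\in\mathcal P$ and $v_k(T)=0$, such that*
$$v_k\to v\ \text{in }H^1(Q),\qquad v_k(0)\to v(0)\ \text{in }L^2(\Omega_{\omega(0)}),\qquad\sup_{k,t}\|\nabla v_k(t)\|_{L^2(\Omega_{\omega(t)})}<\infty.\tag{6}$$

*Proof.* We prove the second assertion. Omitting the variable $t$ proves the first.

*Step 1: smoothing.* Let $x_0$ be the centre of $\Gamma$. For $\varepsilon>0$ and $1<\lambda<1+\varepsilon$ put
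$$\Lambda(x,z)=(x_0+\lambda(x-x_0),\,z-\varepsilon),\qquad \tilde v(t,y)=(\nabla\Lambda)^{-1}v(t,\Lambda y).$$
By uniform continuity of $\omega$, we can choose $\lambda$ so close to $1$ that $\Lambda$ maps $\{z<\omega(t,x)+\varepsilon/2\}$ into $S_{\omega(t)}$ for every $t$. On this enlarged space-time region, $\tilde v$ is solenoidal and of class $H^1$. It also vanishes near the five planes and near $t=T$.

Extend $\tilde v$ by zero for $t>T$. Mollify it in $(t,y)$ with a kernel that averages over later times only. If the radius is small enough, the result $w$ is smooth and still vanishes near the five planes and near $t=T$. On $Q$, its derivatives are the mollified derivatives of $\tilde v$. In particular, $\operatorname{div}w=0$ on $Q$.

Let $\varepsilon$ and the radius tend to zero. The two convergences in (6) hold for $w$, by continuity of translations and dilations in $L^2$ and because $v\in C([0,T];L^2)$. The bound in (6) follows from Young's inequality. It remains to approximate a fixed $w$ in $C^1(\overline Q)$.

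*Step 2: polynomials.* Let
$$b=(T-t)(z+R)\prod_{i=1}^2x_i^2(L-x_i)^2 .$$
The field $(w_1,w_2)/b$ is smooth on the box $[0,T]\times\overline\Gamma\times[-R,R]$. By the Weierstrass theorem, it is a $C^2$ limit there of polynomial fields $q_k$. Set
$$v_k=\Big(bq_k,\ -\int_{-R}^z\operatorname{div}_x(bq_k)\,dz'\Big).$$
Then $v_k(t)\in\mathcal P$ and $v_k(T)=0$. On $Q$ we have $w_3=-\int_{-R}^z(\partial_1w_1+\partial_2w_2)\,dz'$. Hence $v_k\to w$ in $C^1(\overline Q)$. $\square$

In particular, $V_\omega$ is the $H^1$ closure of the $C^1$ solenoidal fields that vanish on the walls. So it agrees with both descriptions of the fluid space in [1].

## 4. The Galerkin equation

Choose increasing finite-dimensional subspaces $W_n\subset W$ and $Y_n\subset V_p$ with dense unions and with $\eta_0\in W_1$. Let $\mathcal P_n$ consist of the fields in $\mathcal P$ of degree at most $n$. Set
$$Z_n=\mathcal P_n\times W_n\times Y_n.$$
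We seek admissible $\eta_n(t)\in W_n$ and $U_n(t)=(u_n,\xi_n,\zeta_n,p_n)\in Z_n$ such that
$$\partial_t\eta_n=\xi_n,\qquad\frac{d}{dt}\mathcal M_{\eta_n}(U_n,\Theta)+\mathcal F_{\eta_n}(U_n;\Theta)=0\quad\text{for all }\Theta\in Z_n.\tag{7}$$
We take $\eta_n(0)=\eta_0$, and we let $U_n(0)$ be the $\mathcal M_{\eta_0}$-orthogonal projection of $U_0$ onto $Z_n$. We drop the index $n$ from the unknowns for the rest of this section.

**Local solvability.** Differentiating the upper limit $z=\omega(t,x)$ gives
$$\frac d{dt}\mathcal M_\eta(U,\Theta)=\mathcal M_\eta(\partial_tU,\Theta)+\int_\Gamma\zeta\,\gamma u\cdot\gamma v.\tag{8}$$
A polynomial that vanishes on $\Omega_\omega$ is zero, so $\mathcal M_\eta$ is positive definite on $Z_n$. Thus (7) is an ODE with continuous right-hand side on the open subset of $W_n\times Z_n$ where $\eta$ is admissible. Peano's theorem gives a solution, which continues as long as it stays in a compact subset of that set.

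**Energy.** Insert (8) into (7) and take $\Theta=U(t)$. The two $\mathcal C$ terms cancel, and
$$\mathcal K_\eta(U;U)=-\frac12\int_\Gamma\zeta|\gamma u|^2 .$$
Therefore
$$\mathcal M_\eta(\partial_tU,U)+\frac12\int_\Gamma\zeta|\gamma u|^2+\mathcal A(\eta,\xi)+\mathcal D_\eta(U,U)=0 .$$
The first three terms equal $\frac d{dt}E(\eta,U)$. Hence
$$E(\eta(t),U(t))+\int_0^t\mathcal D_\eta(U,U)\,ds=E(\eta_0,U(0))\le E_0.\tag{9}$$

**A common existence time.** From now on, constants are independent of $n$. By Korn's inequality on the box $B$, the form $\mathcal A$ is coercive on $W$. So (9) gives
$$\|\eta(t)\|_W\le C,\qquad\|\eta(t)-\eta(s)\|_2+\|\omega(t)-\omega(s)\|_2\le C|t-s|.\tag{10}$$
By (1) and the two-dimensional inequality $\|f\|_\infty^2\le C\|f\|_2\|f\|_{H^2}$,
$$\|\omega(t)-\omega_0\|_\infty\le C\sqrt t,\qquad\|F(t)-F(0)\|_\infty\le Ct .$$
Thus there are $T>0$, $R_1<R$ and $j_0>0$, independent of $n$, such that
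$$\|\omega(t)\|_\infty\le R_1,\qquad J(t)\ge j_0\tag{11}$$
for $t\le T$, as long as the solution exists. In particular $\Omega_\omega$ contains the fixed box $\Gamma\times(-R,-R_1)$, so (9) bounds $U$ in the finite-dimensional space $Z_n$. The solution stays in a compact subset of the domain of the ODE, and therefore exists on $[0,T]$.

**Bounds on the forms.** Consider any state $(\eta,U)$, not necessarily a Galerkin one, that satisfies (11) and $E(\eta,U)\le E_0$. Then $F$ and $F^{-1}$ are bounded, and $\|N\|_4\le C$. Lemma 1 and the Poincaré and trace inequalities on $B$ give
$$\|\nabla u\|_2^2+\|u\|_6^2+\|\gamma u\|_4^2+\|p\|_{H^1(B)}^2+\|p\|_{L^4(\Gamma)}^2\le C\,\mathcal D_\eta(U,U).\tag{12}$$

For $\Theta\in V_\omega\times W\times V_p$ put $\|\Theta\|_\omega=\|\nabla v\|_{L^2(\Omega_\omega)}+\|\psi\|_W+\|r\|_{H^1(B)}$. Then
$$|\mathcal F_\eta(U;\Theta)|\le C\big(1+\mathcal D_\eta(U,U)\big)\|\Theta\|_\omega.\tag{13}$$
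This is Hölder's inequality, applied term by term. In the bulk convective terms, put the gradient in $L^2$ and the other two factors in $L^4$. On $\Gamma$, put $\zeta$ in $L^2$ and each of $N,\gamma u,\gamma v,p,r,\varphi$ in $L^4$. The remaining terms are products of two $L^2$ functions with bounded coefficients.

## 5. Compactness

We pass to subsequences without relabelling. From here on, $u_n$ and $\nabla u_n$ are restricted to $\Omega_{\omega_n(t)}$ and extended by zero.

### 5.1 The structure

By (10), the Rellich and Arzelà–Ascoli theorems, and interpolation,
$$\eta_n\to\eta\ \text{in }C([0,T];L^2(B)),\qquad\omega_n\to\omega\ \text{in }C([0,T];W^{1,4}(\Gamma)).\tag{14}$$
Hence $\omega_n$, $F_n$ and $F_n^{-1}$ converge uniformly, and $N_n\to N$ in $L^\infty L^4$. The limit has the prescribed initial displacement and satisfies (10) and (11).

By (9) and (12),
$$\eta_n\overset*\rightharpoonup\eta\ \text{in }L^\infty W,\qquad(\xi_n,\zeta_n,p_n)\overset*\rightharpoonup(\xi,\zeta,p)\ \text{in }L^\infty L^2,\qquad p_n\rightharpoonup p\ \text{in }L^2V_p,\tag{15}$$
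with $\xi=\partial_t\eta$ and $\zeta=\partial_t\omega$. If $\mu_v>0$, then also $\xi_n\rightharpoonup\xi$ in $L^2H^1$. If $\lambda_v>0$, then $\operatorname{div}\xi_n\rightharpoonup\operatorname{div}\xi$ in $L^2L^2$.

### 5.2 The fluid

Write $\gamma_n$ for the trace on the graph of $\omega_n$.

**Lemma 3.** *There is $u\in L^\infty L^2$, with $u(t)\in V_{\omega(t)}$ for a.e. $t$, such that along a subsequence*
$$u_n\to u\ \text{in }L^2L^2(\mathbb R^3),\qquad\nabla u_n\rightharpoonup\nabla u\ \text{in }L^2L^2(\mathbb R^3),\qquad\gamma_nu_n\to\gamma u\ \text{in }L^2L^3(\Gamma).$$

*Proof. Step 1: moments.* Fix $v\in\mathcal P$. For large $n$ we may take $\Theta=(v,0,0,0)$ in (7). By (9) and (13), the functions $t\mapsto\int u_n(t)\cdot v$ are uniformly bounded and have uniformly bounded variation. The space $\mathcal P$ has a countable basis. Helly's selection theorem and a diagonal argument therefore give a subsequence for which
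$$\lim_{n\to\infty}\int u_n(t)\cdot v\quad\text{exists for every }t\in[0,T]\text{ and every }v\in\mathcal P.\tag{16}$$

*Step 2: a fixed time.* Fix $t$, and consider any subsequence along which $\|\nabla u_n(t)\|_2$ is bounded. Each compact subset of $S_{\omega(t)}$ lies in $S_{\omega_n(t)}$ for large $n$. On each compact set above the graph of $\omega(t)$, the field $u_n(t)$ vanishes for large $n$. By Rellich's theorem on balls, a further subsequence converges a.e. to some $w\in V_{\omega(t)}$. The fields are supported in a fixed box and are bounded in $L^6$ by Lemma 1, so they converge in $L^2(\mathbb R^3)$.

The moments $\int w\cdot v$, $v\in\mathcal P$, are fixed by (16). By Lemma 2 they determine $w$. Thus all subsequences with bounded $\|\nabla u_n(t)\|_2$ converge in $L^2$, and they have the same limit.

*Step 3: integration in time.* Take any $n_k,m_k\to\infty$ and $K>0$. Let
$$G_k=\{t:\|\nabla u_{n_k}(t)\|_2\le K\text{ and }\|\nabla u_{m_k}(t)\|_2\le K\}.$$
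By Step 2, $\mathbf 1_{G_k}(t)\|u_{n_k}(t)-u_{m_k}(t)\|_2\to0$ for every $t$. By (9), (12) and Chebyshev's inequality, the complement of $G_k$ has measure at most $C/K^2$. Since $\|u_n(t)\|_2\le C$, bounded convergence gives
$$\limsup_{k\to\infty}\int_0^T\|u_{n_k}-u_{m_k}\|_2^2\,dt\le C/K^2 .$$
As $K$ is arbitrary, $(u_n)$ is Cauchy in $L^2L^2$. Call its limit $u$. Then $u\in L^\infty L^2$.

We may assume that $u_n(t)\to u(t)$ in $L^2$ for a.e. $t$. By Fatou's lemma, $\liminf_n\|\nabla u_n(t)\|_2<\infty$ for a.e. $t$. Step 2 then gives $u(t)\in V_{\omega(t)}$. The sequence $\nabla u_n$ is bounded in $L^2L^2$. Testing with functions supported away from the graph of $\omega$, which is a null set, identifies its weak limit as $\nabla u$.

*Step 4: traces.* For $h>0$ define the vertical averages
$$a_n^h=\frac1h\int_{\omega_n-h}^{\omega_n}u_n\,dz,\qquad a^h=\frac1h\int_{\omega-h}^{\omega}u\,dz .$$
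At a.e. time, Cauchy–Schwarz on vertical lines gives
$$\|\gamma_nu_n-a_n^h\|_2\le\sqrt h\,\|\nabla u_n\|_2,\qquad\|\gamma u-a^h\|_2\le\sqrt h\,\|\nabla u\|_2,$$
$$\|a_n^h-a^h\|_2\le h^{-1/2}\|u_n-u\|_2+h^{-1}\big(2\|\omega_n-\omega\|_\infty\big)^{1/2}\|u\|_2 .$$
Take $L^2$ norms in time, let $n\to\infty$, and then let $h\to0$. This shows that $\gamma_nu_n\to\gamma u$ in $L^2L^2(\Gamma)$. The traces are bounded in $L^2L^4(\Gamma)$ by (12), so interpolation gives convergence in $L^2L^3(\Gamma)$. $\square$

The pair $(\eta,U)$, with $U=(u,\xi,\zeta,p)$, now has properties 1–3 of a weak solution.

## 6. Passage to the limit

**The energy inequality.** Every term in $E(\eta_n,U_n)$ and $\mathcal D_{\eta_n}(U_n,U_n)$ is the squared $L^2$ norm of a quantity that converges weakly, in space-time $L^2$, to its counterpart for $(\eta,U)$. Except for the slip term, this is immediate from Section 5.

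For the slip term, the vectors $|N_n|^{1/2}\tau_{i,n}$ converge in measure and are bounded in $L^\infty L^8$. Therefore
$$|N_n|^{1/2}\tau_{i,n}\to|N|^{1/2}\tau_i\quad\text{in }L^2L^2(\Gamma).\tag{17}$$
It follows that
$$\sqrt{\beta|N_n|}\,(\zeta_ne_3-\gamma_nu_n)\cdot\tau_{i,n}\rightharpoonup\sqrt{\beta|N|}\,(\zeta e_3-\gamma u)\cdot\tau_i\tag{18}$$
weakly in $L^1$. By (9) this sequence is bounded in $L^2L^2$, so it converges weakly there too.

Integrate (9) over an arbitrary measurable set of times. Weak lower semicontinuity and Fatou's lemma give the integrated form of (3) over that set. Hence (3) holds for a.e. $t$.

**Galerkin test functions.** Fix $m$ and $\Theta\in C^1([0,T];Z_m)$ with $\Theta(T)=0$. For $n\ge m$, equation (7) and the choice of $U_n(0)$ give
$$\int_0^T\big[-\mathcal M_{\eta_n}(U_n,\partial_t\Theta)+\mathcal F_{\eta_n}(U_n;\Theta)\big]\,dt=\mathcal M_{\eta_0}(U_0,\Theta(0)).$$
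The fluid integrals can be taken over the fixed box $\Gamma\times(-R,R)$, on which $v$, $\nabla v$ and $\partial_tv$ are bounded. Also $\gamma_nv\to\gamma v$ uniformly, $\varphi$ is bounded, and $r|_\Gamma\in L^\infty L^4$. The terms converge as follows.

- *Bulk convection* converges because $u_n\to u$ strongly and $\nabla u_n\rightharpoonup\nabla u$ weakly in $L^2L^2$.
- *All other bulk terms, and the inertia and bending of the plate,* are linear in a weakly convergent quantity. Their coefficients are fixed or converge uniformly.
- *The slip term* converges by (17) and (18).
- *The interface terms of $\mathcal K$ and $\mathcal C$* each contain at most one of $\zeta_n$ and $p_n|_\Gamma$, which converge weakly in $L^2L^2$. The product of the other factors then converges strongly in $L^2L^2$. If neither occurs, the integrand converges in $L^1L^1$. Both statements follow from $\gamma_nu_n\to\gamma u$ in $L^2L^3$ and $N_n\to N$ in $L^\infty L^4$. The worst term is $(\gamma_nu_n\cdot N_n)(\gamma_nu_n\cdot\gamma_nv)$, for which $\frac13+\frac14+\frac13<1$.

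Thus (2) holds for such $\Theta$.

**General test functions.** Let $\Theta=(v,\psi,\varphi,r)$ be as in the definition of a weak solution. Take $v_k$ from Lemma 2. Let $(\psi_k,\varphi_k,r_k)$ be the orthogonal projection of $(\psi,\varphi,r)$ onto $W_k\times Y_k$ in $W\times V_p$. These projections converge in $C^1([0,T];W\times V_p)$.

Each $\Theta_k=(v_k,\psi_k,\varphi_k,r_k)$ takes values in some $Z_m$ and vanishes at $T$, so (2) holds for it. The two $\mathcal M$ terms converge by (6). Along a subsequence, $\|\Theta_k(t)-\Theta(t)\|_{\omega(t)}$ tends to zero for a.e. $t$ and is uniformly bounded. By (3), the bound (13) applies to $(\eta,U)$, and $\mathcal D_\eta(U,U)\in L^1(0,T)$. Dominated convergence therefore handles the $\mathcal F$ term.

Hence (2) holds for $\Theta$, and the theorem is proved. $\blacksquare$

## Appendix. The solution space in the purely elastic case

This remark is not used in the proof. It shows that $\partial_t\eta\in L^2H^1$ cannot be required when $\mu_v=\lambda_v=0$.

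Let $\xi_0\in L^2\setminus H^1$ be solenoidal with compact support in $B$, and let all other data vanish. These data are allowed in [1]. Suppose a solution had $\xi\in L^2H^1$. Inside $B$,
$$c_0\partial_tp-\kappa\operatorname{div}(JF^{-1}F^{-\top}\nabla p)=-\alpha\operatorname{cof}F:\nabla\xi\in L^2L^2,\qquad p(0)=0.$$
Interior parabolic regularity gives $p\in L^2H^2_{\rm loc}$. So $\eta$ solves the Lamé wave system with force $-\alpha(\operatorname{cof}F)\nabla p\in L^2H^1_{\rm loc}$.

By finite speed of propagation, for small times and near $\operatorname{supp}\xi_0$, the displacement $\eta$ is the sum of two terms. One is a Duhamel term whose velocity lies in $L^\infty H^1$. The other is the free wave on $\mathbb R^3$ with data $(0,\xi_0)$, which is supported near $\operatorname{supp}\xi_0$. The velocity of the free wave has Fourier transform $\cos(t|k|\sqrt{\mu_e/\rho_b})\,\widehat{\xi_0}(k)$. It therefore belongs to $L^2(0,\varepsilon;H^1)$ for no $\varepsilon>0$, a contradiction.
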